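# Collapse of the Gaps of Vortex Liquids in Rotating Bose-Einstein Condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study bosons with contact repulsion in the lowest Landau level at large filling fraction $\nu=N/N_V$. We prove that the gaps of an incompressible vortex liquid collapse as $\nu$ grows, with bounds that are *independent of the number of vortices*, $N_V$. The neutral gap is $O(\nu^{-1/2})$, whatever finite groundstate degeneracy is allowed, and a soft mode lies at the wavenumber of the triangular lattice. The charge gap and the width of every density plateau are $O(\nu^{-1/5})$. On coarser scales of chemical potential the compressibility is bounded below by a constant. The proofs start from the recent sharp Fourier certificate for the triangular lattice.

---

Rapid rotation forces a dilute Bose gas to choose between a vortex lattice and a gapped liquid of quantum Hall type. Cooper, Wilkin and Gunn [1] showed that the choice is governed by the filling fraction. Their diagonalisations, for up to eight vortices, found incompressible states resembling those of Read and Rezayi [2] at integer and half-integer $\nu$. Near $\nu\approx6$ they saw both the charge gap and the excitation energies at the reciprocal lattice vectors collapse. Later support for this collapse has come from harmonic theory [3] and from further studies of small systems [4].

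Rigorous work has approached the problem from two sides. On the liquid side, gaps have been established for parent Hamiltonians of the Laughlin and Moore-Read states [5], and charge and neutral gaps have been compared for Hamiltonians with zero-energy groundstates [6]. On the lattice side, Gross-Pitaevskii (GP) theory gives the leading energy at large $\nu$ [7]. The Fourier certificate of Ref. [8] has now been used to show that the triangular lattice minimises the GP energy [9,10]. These results do not control the gaps at large $\nu$, because quantum fluctuations shift the energy by an extensive amount. In particular, they leave open whether a large system passes through an endless staircase of liquids with gaps of order one.

We show here that it does not. To our knowledge, these are the first bounds on either gap that vanish at large $\nu$ uniformly in $N_V$. The neutral gap is treated by a single-mode argument in the spirit of Ref. [11]. The charge gap needs a new trial state, in which a particle is added with a phase obtained by averaging the field over many vortices.

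We choose the area per vortex as the unit of area, and work on a rectangular torus $Q$ of area $N_V$ and shorter side $L$. Its period lattice is $\Lambda$, with dual $\Lambda^*$, and ${\rm av}=N_V^{-1}\int_Q$ denotes a spatial average. Lowest Landau level functions are $e^{-\pi|x|^2/2}$ times an entire function of $x=x_1+ix_2$. The magnetic translations are $(T_hu)(x)=e^{i\pi{\rm Im}(xh^*)}u(x-h)$. Fixing the eigenvalues of $T_\lambda$ for $\lambda\in\Lambda$ leaves $N_V$ orthonormal orbitals $\varphi_j$. Their kernel $K(x,y)=\sum_j\varphi_j(x)\varphi_j(y)^*$ obeys $|K(x,y)|\le\sum_{\lambda\in\Lambda}e^{-\pi|x-y-\lambda|^2/2}$. In units of the two-dimensional coupling constant, the Hamiltonian is

$$H=\frac12\int_Q\Psi^\dagger(z)^2\,\Psi(z)^2\,d^2z,\qquad \Psi=\sum_j\varphi_jc_j .\tag{1}$$

Let $E(N)$ be its groundstate energy, and let $\Omega$ be a groundstate of definite Haldane momentum [12]. We write $\Delta(k)$, $k\in\Lambda^*$, for the lowest excitation energy at momentum $2\pi k$ relative to $\Omega$. The shortest reciprocal vectors of the triangular lattice have length $k_\triangle=(2/\sqrt3)^{1/2}$.

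Our results are as follows. *There are absolute constants $C$ and $\nu_0$ such that, whenever $\nu=N/N_V\ge\nu_0$ and $L\ge\nu$, three statements hold.*

**(A)** *If $\nu$ has denominator $q$ and $L\ge4q$, there is a $k$ with $\big||k|-k_\triangle\big|\le C\nu^{-1/2}$ and*

$$\Delta(k)\le C\nu^{-1/2}.\tag{2}$$

*For any integer $D$, the bound (2) holds at $D$ or more distinct Haldane momenta, with the same $C$, once $L$ is sufficiently large in terms of $\nu$ and $D$.*

**(B)** *The charge gap satisfies*

$$E(N+1)+E(N-1)-2E(N)\le C\nu^{-1/5}.\tag{3}$$

**(C)** *Suppose that $N$ minimises $E(N)-\mu N$, and that $N'=\nu'N_V$ is a minimiser at chemical potential $\mu+\epsilon$, with $0<\epsilon\le1$. Then*

$$\nu'-\nu\ge\nu^{-3}\quad\text{if }\epsilon\ge C\nu^{-1/5},\qquad\qquad \nu'-\nu\ge\epsilon/C\quad\text{if }\epsilon\ge C\nu^{-1/50}.\tag{4}$$

The second part of (A) ensures that the low-lying states are not merely a topological groundstate multiplet. Statement (C) is needed because a bound on single second differences does not exclude a cusp in the energy as $N_V\to\infty$. Below, $C$ and $c$ denote positive absolute constants whose values may change from line to line.

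We begin with GP theory. For $k\in\Lambda^*$ let $t_k=T_{Jk}$, where $J$ is a quarter turn, and for a classical field $\psi$ put $a_k=\langle\psi,t_k\psi\rangle/N_V$. The projection of $e^{-2\pi ik\cdot x}$ onto the Landau level is $e^{-\pi|k|^2/2}t_k$ [11]. This gives the Fourier series of $|\psi|^2$, and analytic continuation in $x$ and $x'^*$ extends it to

$$\psi(x)\psi(x')^*=e^{i\pi{\rm Im}(xx'^*)}\sum_{k\in\Lambda^*}a_k^*\,e^{-i\pi k\cdot(x+x')}\,e^{-\pi|x-x'-Jk|^2/2}.\tag{5}$$

In particular, ${\rm av}|\psi|^4=\sum_ke^{-\pi|k|^2}|a_k|^2$. The $t_k$, with $k$ taken modulo $N_V\Lambda^*$, are an orthogonal basis of one-body operators. Expanding $|\psi\rangle\langle\psi|$ in this basis gives $|a_p|^2=N_V^{-1}\sum_{k\bmod N_V\Lambda^*}e^{2\pi ip\wedge k}|a_k|^2$. Poisson summation then yields the known self-duality [10,13]

$$\sum_kw(k)|a_k|^2=\sum_k\hat w(k)|a_k|^2\tag{6}$$

for radial Schwartz functions $w$, where $\hat w(k)=\int w(x)e^{-2\pi ik\cdot x}d^2x$.

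We use one deep external result, whose proof is computer-assisted. Let $\beta=1.1595\ldots$ be the Abrikosov ratio of the triangular lattice, let $s(k)=|k|^2/k_\triangle^2$, and let $\mathcal N=\{1,3,4,5,\ldots\}$. There is a real radial Schwartz function $f$ with $\hat f(0)-f(0)=\beta-1$ such that

$$W(k)\equiv e^{-\pi|k|^2}-f(k)+\hat f(k)\ \ge\ c\,e^{-0.3\pi|k|^2}\,{\rm dist}\big(s(k),\mathcal N\big)^2 .\tag{7}$$

The function is that of Theorem 1.2 of Ref. [8]. The lower bound is a weakened form of Proposition 4.3 of Ref. [10], where it is deduced from the sign estimates of Ref. [8]. As in Refs. [9,10], Eq. (6) gives

$${\rm av}|\psi|^4=\beta a_0^2+\sum_{k\ne0}W(k)|a_k|^2 .\tag{8}$$

For an upper bound on the energy, take the triangular lattice state on the plane, restrict it to the rectangle $Q$, and project it onto the torus orbitals. The kernel is Gaussian, so the resulting change decays as a Gaussian in the distance from the boundary. The Abrikosov ratio is therefore at most $\beta+C/L$. Condensing all the bosons into this orbital gives, for $L\ge\nu$,

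$$E(N)/N_V\le\tfrac12\beta\nu^2+C\nu .\tag{9}$$

To apply (8) to the quantum groundstate, we use the standard construction for measuring conjugate variables jointly [14]. Introduce auxiliary modes $d_j$, on which $H$ does not act, and put

$$\Xi=\sum_j\varphi_j^*d_j,\qquad \psi=\nu^{-1/2}(\Psi+\Xi^\dagger),\qquad \Phi=\Omega\otimes|0\rangle .$$

The components $\psi_j=\nu^{-1/2}(c_j+d_j^\dagger)$ and their adjoints all commute. In the state $\Phi$, $\psi$ is thus a classical random field, whose moments are the anti-normally ordered moments of $\Omega$. We denote its expectation by $\mathbb E$, and put $S(k)=\mathbb E|a_k|^2$.

Reordering the operators gives

$$\mathbb E(Na_0)^m=\prod_{i=0}^{m-1}(N+N_V+i),\qquad \mathbb E\,{\rm av}|\psi|^4\le\frac{2E(N)}{\nu^2N_V}+\frac C\nu\le\beta+\frac C\nu .$$

Since $S(0)\ge1$, Eqs. (8) and (6) imply

$$\sum_{k\ne0}W(k)S(k)\le\frac C\nu,\qquad \sum_ke^{-\pi\tau|k|^2}S(k)\le\frac{\beta+C/\nu}{\tau}\quad(0<\tau\le1).\tag{10}$$

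One consequence is that the coarse-grained density hardly fluctuates. Let $M$ be a fixed real Schwartz function with $\hat M$ supported in $|k|\le1/2$, where $W\ge c$. Parseval's identity gives

$$\mathbb E\,{\rm av}_z\Big|\int M(w)|\psi(z+w)|^2d^2w-\int M\Big|^2\le\frac{C_M}{\nu}.\tag{11}$$

All our trial states have the form $F(\psi)\Phi$. Here $F$ is smooth, has polynomially bounded derivatives, and may take values in a Hilbert space. Let $f_i$ be the real and imaginary parts of its components, and let $F^*$ have the conjugate components. Define

$$D_z=\sum_j\varphi_j(z)\frac{\partial}{\partial\psi_j^*},\qquad |D_z^mF|^2=\sum_i|D_z^mf_i|^2,$$

so that $[\Psi(z),F]=\nu^{-1/2}D_zF$. With $E=E(N)$ and $N_d=\sum_jd_j^\dagger d_j$, the cost of $F$ is

$$\mathcal D(F)=\langle F\Phi,(H-E)F\Phi\rangle+\langle F^*\Phi,(H-E)F^*\Phi\rangle+\langle F\Phi,N_dF\Phi\rangle .$$

This cost is controlled by the derivatives of $F$. Let $\varrho(z)=1+\int|\psi(z+w)|^2\,dP(w)$ for a probability measure $P$, so that $\mathbb E\,{\rm av}\varrho^2\le C$. Suppose that $|D_zF|^2\le\alpha\varrho(z)$ and $|D_z^2F|^2\le\alpha'\varrho(z)^2$ for all $\psi$ and $z$. We claim that

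$$\frac{\mathcal D(F)}{N_V}\le C\Big[\big(\mathbb E\,{\rm av}|D_zF|^4\big)^{1/2}+\frac\alpha\nu+\frac{\alpha'}{\nu^2}\Big]\le C\Big[\alpha+\frac{\alpha'}{\nu^2}\Big].\tag{12}$$

To prove this, take a real function $f$, and write $f'=\nu^{-1/2}D_zf$ and $f''=\nu^{-1}D_z^2f$. Then $\Psi^2f\Phi=(f\Psi^2+2f'\Psi+f'')\Phi$. Apply the same formula to $f^2$, and use $E\|f\Phi\|^2=\langle f^2\Phi,H\Phi\rangle$. The terms containing an undifferentiated $f$ cancel, leaving an analogue of the IMS localisation formula [15]:

$$\langle f\Phi,(H-E)f\Phi\rangle=\frac12\int_Q\Big[\|2f'\Psi\Phi+f''\Phi\|^2-2\,{\rm Re}\langle f'^2\Phi,\Psi^2\Phi\rangle\Big]d^2z .\tag{13}$$

The first two terms of $\mathcal D(F)$ equal twice the sum of (13) over the $f_i$. Substitute $\Psi\Phi=(\sqrt\nu\,\psi-\Xi^\dagger)\Phi$, and note that

$$\|\psi(y)^*\,\Xi^\dagger(z)\Phi\|^2=K(z,z)\,\mathbb E|\psi(y)|^2+|K(z,y)|^2/\nu .$$

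It follows that

$$\sum_i\|f_i'\Psi\Phi\|^2\le2\,\mathbb E\big[|D_zF|^2|\psi(z)|^2\big]+C\alpha\,\mathbb E\varrho(z)/\nu .$$

The terms $f_i''\Phi$ contribute at most $\alpha'\,\mathbb E\varrho^2/\nu^2$. The last term of (13), summed over $i$, is at most $\nu^{-1}(\mathbb E|D_zF|^4)^{1/2}\|\Psi^2\Phi\|$, and ${\rm av}\|\Psi^2\Phi\|^2\le C\nu^2$ by (9). Finally, $[d_j,F]=\nu^{-1/2}\partial F/\partial\psi_j$ shows that the $N_d$ term is at most $2\nu^{-1}\int_Q\mathbb E|D_zF|^2$. Integration over $z$ and the Schwarz inequality give (12).

The auxiliary modes do not spoil the variational principle. Say that $F$ has charge $m$ if $F(e^{i\theta}\psi)=e^{im\theta}F(\psi)$. In $F\Phi$ the number of physical bosons is then $N-m+N_d$. The energy $E(N)$ is non-decreasing, since an extra boson only adds positive pair terms. Setting $E(N)=0$ for $N\le0$, we therefore have

$$\langle F\Phi,HF\Phi\rangle\ge E(N-m)\,\mathbb E\|F\|^2 .\tag{14}$$

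We can now prove (A). The many-body translations generated by $t_p$, $p\in q\Lambda^*$, commute with one another and with $H$, and their eigenvalues label the Haldane momentum. We let them act on the $d_j$ in the conjugate representation. Under these translations $a_k$ acquires a phase, so it shifts the momentum by $k$ modulo $(N_V/q)\Lambda^*$. The shortest nonzero vector of that lattice has length $L/q$.

Suppose that a scalar $F$ has charge zero, transforms like $a_k$, and satisfies $\mathcal D(F)\le\frac12\mathbb E|F|^2$. The $N_d$ term shows that at least half the weight of $F\Phi$ lies in the auxiliary vacuum. Projection onto that vacuum gives a physical $N$-boson state, so

$$\Delta(k)\le2\mathcal D(F)/\mathbb E|F|^2 .\tag{15}$$

Next we locate the weight of $S$. By (8), $\sum_{k\ne0}e^{-\pi|k|^2}S(k)\ge\beta-1>0.159$. By (10) with $\tau=1/2$, the terms with $s\ge2$ contribute at most $e^{-2\pi/\sqrt3}(2\beta+C/\nu)<0.062+C/\nu$. By (7) and (10), those with $0<s<2$ and $|s-1|>C_0\nu^{-1/2}$ contribute at most $C/C_0^2$. For a suitable $C_0$, the ring $|s-1|\le C_0\nu^{-1/2}$ thus carries weight $\sum S(k)\ge1/20$.

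This ring contains at most $CN_V\nu^{-1/2}$ points of $\Lambda^*$. Call such a point heavy if $S(k)\ge c\sqrt\nu/N_V$. For small enough $c$, the heavy points carry weight at least $1/40$. Now $|D_za_k|=|\psi(z-Jk)|/N_V$ for the complex function $a_k$, the same holds for $a_k^*=a_{-k}$ with $k\to-k$, and the second derivatives vanish. Hence (12) gives $\mathcal D(a_k)\le C/N_V$, and (15) proves (2) at every heavy point. For $L\ge4q$ these points label distinct nonzero momenta.

If there are at least $D$ heavy points, (A) is proved. Otherwise one of them has $S(k)\ge1/(40D)$, which is a Bragg peak. In that case put $Y=a_k(1+|a_k|^2)^{-1/2}$. Since $|a_k|\le a_0$,

$$S(k)^2\le\mathbb E|Y|^2\;\mathbb E(1+a_0^2)^2\le C\,\mathbb E|Y|^2 .$$

By Jensen's inequality, $\mathbb E|Y^m|^2\ge(c/D^2)^m$. For $m\le D$, the first and second derivatives of $Y^m$ with respect to $a_k$ and $a_k^*$ are bounded in terms of $D$. Equation (12) gives $\mathcal D(Y^m)\le C_D/N_V$, and so $\Delta(mk)\le C_D'/N_V$. For large $L$ the momenta $k,2k,\ldots,Dk$ are distinct and these energies are below $\nu^{-1/2}$. This completes the proof of (A).

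We turn to the charge gap. The obvious choice $F=\psi(x)$ gives only a bound of order one, because it carries the full zero-point noise of the field at $x$. We shall instead reconstruct the field near $x$ from its values at about $n^2$ surrounding points. To transport the phase between them we use a filtered version of $\psi(x)\psi(x')^*$. By (10), the filter need only transmit a few thin rings of wavevectors, and so it admits little noise.

Let $n$ be an integer with $n_0\le n\le c_0\nu^{1/10}$, where $n_0$ is a large constant and $c_0\le1$ a small one. Define

$$\mathcal S=\{k\in\mathbb R^2:\ |k|\le n,\ \ W(k)\le n^{-8}e^{-\pi|k|^2/2}\}\cup\{0\}.$$

By (7), the nonzero points of $\mathcal S$ obey ${\rm dist}(s,\mathcal N)\le Cn^{-4}e^{-\pi|k|^2/10}$. They lie in at most $Cn^2$ annuli, of radius at most $Cn$ and total area at most $Cn^{-4}$. The neighbourhood of $\mathcal S$ of width $\sigma=n^{-7}$ therefore also has area at most $Cn^{-4}$.

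Let $\hat\kappa$ be the indicator function of this neighbourhood, convolved with a standard even mollifier of radius $\sigma$. Then $0\le\hat\kappa\le1$ and $\hat\kappa=1$ on $\mathcal S$. The function $\kappa$ is real and even, with

$$\|\kappa\|_2\le Cn^{-2},\qquad|\kappa(h)|\le Cn^{-4}(1+\sigma|h|)^{-5}.$$

We shall need the periodic functions $G(w)=\sum_{\lambda\in\Lambda} e^{-|w-\lambda|^2}$ and $G_\kappa=|\kappa|*G$. The periodisation of $|\kappa|$ has squared norm

$$\sum_{\lambda\in\Lambda}\int|\kappa(h)\kappa(h+\lambda)|\,d^2h\le Cn^{-4}+Cn^{6}(\sigma L)^{-5}\le Cn^{-4},$$

since $\sigma L\ge n^3$. Young's inequality gives, for norms on $Q$,

$$\|G_\kappa\|_2+\|G_\kappa\|_\infty\le Cn^{-2},\qquad\|G_\kappa\|_1\le Cn^{10}.\tag{16}$$

The filtered correlation is the Hermitian kernel

$$\gamma(x,x')=\int\kappa(h)\,(T_h\psi)(x)\,(T_h\psi)(x')^*\,d^2h .$$

It is obtained by inserting $\hat\kappa(k)$ into the sum (5). For bounded $d=x-x'$ we have $e^{-\pi|d-Jk|^2}\le Ce^{-\pi|k|^2/2}$. Parseval's identity at fixed $d$, and (10) with $\tau=1/4$, give

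$$\mathbb E\,{\rm av}_x|\gamma(x,x')-\psi(x)\psi(x')^*|^2\le C\sum_{k\notin\mathcal S}e^{-\pi|k|^2/2}S(k)\le C\Big(\frac{n^8}\nu+e^{-\pi n^2/4}\Big).\tag{17}$$

Since $\psi$ vanishes at each vortex, we work with its restriction to small discs rather than with its values at points. Fix a nonzero real Schwartz function $\chi$ with $\hat\chi$ supported in $|k|\le1/4$. Choose $r$ so that $M(w)=(r^2-|w|^2)\chi(w)^2$ has positive integral, and let $B$ be the disc of radius $r$. Define $U_p\in L^2(B)$ by $U_p(y)=\psi(p+y)$. Because $M\le C\,1_B$, Eq. (11) provides a constant $c_1\in(0,1]$ with

$${\rm av}_p\,{\rm Prob}\big(\|U_p\|<c_1\big)\le C/\nu .\tag{18}$$

For $|p-p'|=1$, let $\Gamma_{pp'}$ be the Hilbert-Schmidt operator on $L^2(B)$ with kernel $\gamma(p+y,p'+y')$. It approximates $|U_p\rangle\langle U_{p'}|$. We normalise vectors, and operators in the Hilbert-Schmidt norm, by the map $R(X)=X/\vartheta(\|X\|)$. Here $\vartheta$ is smooth, positive and constant near zero, with $\vartheta(t)\ge t$ everywhere and $\vartheta(t)=t$ for $t\ge c_1^2$. Thus $\|R(X)\|\le1$, and $R$ has bounded derivatives. Put $u_p=R(U_p)$.

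For each $j\in\{-n,\ldots,n\}^2$ choose a shortest path from $0$ to $j$ on the square lattice. We take the path for $-j$ to be the reverse of that for $j$, translated to start at $0$. Let $x=p_0,\ldots,p_l=x+j$ be its translate by $x$. Our trial function is

$$F_x=\frac1{(2n+1)^2}\sum_jP_{x,j}\,u_{x+j},\qquad P_{x,j}=R(\Gamma_{p_0p_1})\cdots R(\Gamma_{p_{l-1}p_l}).\tag{19}$$

It has charge one, and $\|F_x\|\le1$. We regard $F=(F_x)_{x\in Q}$ as a single vector in $L^2(Q\times B)$.

This vector has extensive norm. Suppose that $\|U_p\|\ge c_1$ at every point of a path. If each $\Gamma_{pp'}$ were replaced by $|U_p\rangle\langle U_{p'}|$, the product $P_{x,j}u_{x+j}$ would telescope to $u_x$. Each factor has norm at most one and $R$ is Lipschitz, so the errors from the at most $2n$ links simply add. Equations (17) and (18) give

$$\eta\equiv\mathbb E\,{\rm av}_x\|F_x-u_x\|\le C\big(n^5\nu^{-1/2}+ne^{-\pi n^2/8}\big).\tag{20}$$

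We fix $n_0$ and $c_0$ so that $\eta\le1/4$. By (18), $\mathbb E\,{\rm av}\|u_x\|\ge3/4$ for large $\nu$, and hence

$$\mathbb E\|F\|^2\ge N_V/4 .\tag{21}$$

Its derivatives, on the other hand, are small. From now on $\varrho$ is defined with $dP=e^{-|w|^2/2}d^2w/2\pi$. The reproducing formula and the Schwarz inequality give $|\psi(z+w)|^2\le Ce^{|w|^2}\varrho(z)$. Together with $D_z\psi=0$, $D_z\psi(y)^*=K(z,y)$ and the Gaussian bound on $K$, this yields

$$|D_zu_p|\le C\,G(z-p),\qquad|D_z\Gamma_{pp'}|\le C\varrho(z)^{1/2}G_\kappa(z-p).$$

Both $U_p$ and $\Gamma_{pp'}$, and their conjugates, are at most linear in $\psi^*$, so $D_z^2$ annihilates them. Let $b_j(w)=G(w-j)+\sum_iG_\kappa(w-i)$, where $i$ runs along the path from $0$ to $j$, and let $b$ be the mean of the $b_j$. The chain and product rules give

$$|D_zF_x|\le C\varrho(z)^{1/2}\,b(z-x),\qquad|D_z^2F_x|\le\frac{C\varrho(z)}{(2n+1)^2}\sum_jb_j(z-x)^2 .\tag{22}$$

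The mean of the functions $G(w-j)$ has supremum at most $C/n^2$ and integral at most $C$. Combining this with (16),

$$\|b\|_2\le C/n,\qquad\|b\|_1\le Cn^{11},\qquad\|b_j\|_2+\|b_j\|_4\le C .\tag{23}$$

Integrating the squares of (22) over $x$, we find that (12) applies with $\alpha=C/n^2$ and $\alpha'=C$. Thus $\mathcal D(F)\le CN_V/n^2$. By (14),

$$\big[E(N+1)+E(N-1)-2E(N)\big]\,\mathbb E\|F\|^2\le\mathcal D(F).$$

Equation (21) and the choice $n=\lfloor c_0\nu^{1/10}\rfloor$ prove (B).

For (C) we must add or remove an extensive number of bosons. For $0<t\le1$, consider the coherent vector

$$\mathbf F=e^{-t\|F\|^2/2}\bigoplus_{m\ge0}\frac{(\sqrt t\,F)^{\otimes m}}{\sqrt{m!}}$$

in the Fock space over $L^2(Q\times B)$. It has unit norm for every $\psi$, and its $m$th component has charge $m$. The weights $p_m$ of these components in $\mathbf F\Phi$ have mean $\sum mp_m=t\,\mathbb E\|F\|^2\ge tN_V/4$.

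Minimality of $N$ and $N'$ gives the three inequalities

$$E(N-m)\ge E(N)-\mu m,\qquad E(N')\ge E(N)+\mu(N'-N),$$

$$E(N+m)\ge E(N')+(\mu+\epsilon)(N+m-N').$$

The first remains valid for $m>N$, because $E(N)\le\mu N$ and hence $\mu\ge0$. Adding them and using (14) for each component, we obtain

$$\epsilon\,\big[t/4-(\nu'-\nu)\big]\le\mathcal D(\mathbf F)/N_V .\tag{24}$$

It remains to estimate this cost. Let $|v\rangle$ be a normalised coherent vector and $A^\dagger$ the Fock-space creation operator. After the displacement by $v$ is undone, the derivative of $|v\rangle$ in a real direction $w$ is $A_w|0\rangle$, where $A_w=A^\dagger(w)+i\,{\rm Im}\langle v,w\rangle$. The second derivative is $(A_wA_{w'}-{\rm Re}\langle w,w'\rangle)|0\rangle$.

Write $D_z=\partial_1+i\partial_2$ in terms of two real directional derivatives, and put $\mathcal B(z)=\sum_{l=1,2}|{\rm Im}\langle F,\partial_lF\rangle|$. Then

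$$|D_z\mathbf F|\le C\big(\sqrt t\,|D_zF|+t\mathcal B\big),$$

$$|D_z^2\mathbf F|\le C\Big[\big(\sqrt t\,|D_zF|+t\mathcal B\big)^2+\sqrt t\,|D_z^2F|+t\int_Q|D_z^2F_x|\,d^2x\Big].\tag{25}$$

The Berry connection $\mathcal B$ benefits from a cancellation. Our choice of paths ensures that $P_{x+j,-j}=P_{x,j}^\dagger$. The scalar $\langle u_x,(\partial_lP_{x,j})u_{x+j}\rangle$ is periodic in $x$, since the boundary phases cancel in it. The substitution $(x,j)\to(x+j,-j)$ then shows that

$$\int_Q\sum_j\langle u_x,(\partial_lP_{x,j})\,u_{x+j}\rangle\,d^2x\quad\text{is real.}$$

In the terms of ${\rm Im}\langle F,\partial_lF\rangle$ where the derivative acts on $P_{x,j}$, we may therefore replace the left-hand $F_x$ by $F_x-u_x$. The terms where it acts on $u_{x+j}$ total at most $C\|G\|_1\le C$. Hence

$$\mathcal B(z)\le C\varrho(z)^{1/2}\big(1+X(z)\big),\qquad X(z)=\int_Qb(z-x)\,\|F_x-u_x\|\,d^2x .$$

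By (20) and (23), $X\le Cn^{11}$ and $\mathbb E\,{\rm av}X^4\le Cn^{44}\eta$.

We also need to know that $\varrho$ is rarely large. The function $M=\chi^2*e^{-|w|^2/4}$ is at least $ce^{-|w|^2/2}$ and is admissible in (11). It follows that $\mathbb E\,{\rm av}(\varrho-C_1)_+^2\le C/\nu$ for some constant $C_1$. Consequently

$$\mathbb E\,{\rm av}\,\mathcal B^4\le C\big[1+n^{44}(\eta+1/\nu)\big].$$

By (22), (23) and (25), the function $\mathbf F$ satisfies the hypotheses of (12) with $\alpha=C(t/n^2+t^2n^{22})$ and $\alpha'=C(\alpha^2+t)$. The first inequality in (12) now gives

$$\frac{\mathcal D(\mathbf F)}{N_V}\le C_2\Big(\frac t{n^2}+\Theta t^2\Big),\qquad\Theta=1+n^{22}\Big(\eta+\frac1\nu\Big)^{1/2}+\frac{n^{44}}{\nu^2},\tag{26}$$

with an absolute constant $C_2\ge1$.

Suppose that $\epsilon\ge16C_2/n^2$, and take $t=\epsilon/(16C_2\Theta)$. Equations (24) and (26) give

$$\nu'-\nu\ge\frac t8=\frac{\epsilon}{128C_2\Theta}.$$

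For $n=\lfloor c_0\nu^{1/10}\rfloor$ we have $\Theta\le C\nu^{12/5}$, so $\nu'-\nu\ge c\nu^{-13/5}\ge\nu^{-3}$ at large $\nu$. For $n=\lfloor\nu^{1/100}\rfloor$, Eq. (20) gives $\eta+1/\nu\le Cn^{-45}$, so $\Theta\le C$. These are the two parts of (C).

These bounds constrain the Read-Rezayi sequence directly. The right-hand sides of (4) do not depend on $N_V$. In the thermodynamic limit, any plateau at filling $\nu$ therefore has width at most $C\nu^{-1/5}$ in chemical potential. The plateaux at integer and half-integer fillings between $\nu_0$ and $\nu$ have total width at most $C\nu^{4/5}$. Reaching filling $\nu$, however, requires $\mu\ge E(N)/N\ge\beta\nu/2-C$, by (8) and the reordering used before (10). So these plateaux occupy a fraction $O(\nu^{-1/5})$ of that range. By (A), the neutral gap of any such liquid is at most $C\nu^{-1/2}$.

In conclusion, the collapse of the neutral and charge gaps seen for a few vortices in Ref. [1] persists, as $\nu\to\infty$, in arbitrarily large systems. It requires no assumption about the order in the groundstate, and it is accompanied by a finite compressibility at a resolution that sharpens with $\nu$. We have not proved that the gaps vanish exactly above a finite $\nu_c$, or that the groundstate has long-range crystalline order. The constants have not been evaluated, so the bounds do not locate a transition near $\nu\approx6$, and we do not expect the exponents to be optimal.

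---

[1] N. R. Cooper, N. K. Wilkin and J. M. F. Gunn, Phys. Rev. Lett. **87**, 120405 (2001).

[2] N. Read and E. Rezayi, Phys. Rev. B **59**, 8084 (1999).

[3] J. Sinova, C. B. Hanna and A. H. MacDonald, Phys. Rev. Lett. **89**, 030403 (2002).

[4] N. R. Cooper and E. H. Rezayi, Phys. Rev. A **75**, 013627 (2007); N. R. Cooper, Adv. Phys. **57**, 539 (2008).

[5] OpenAI, *A Fock-space inequality and the Laughlin spectral gap*, preprint, github.com/openai/math (2026); M. G. Scheer and E. Khalaf, arXiv:2610.18854; *A spectator-oscillator proof of a spectral gap for the bosonic Moore-Read parent Hamiltonian*, arXiv:2612.41373.

[6] M. Lemm, B. Nachtergaele, S. Warzel and A. Young, arXiv:2410.11645. For upper bounds of order one on such charge gaps, see A. Weerasinghe, T. Mazaheri and A. Seidel, Phys. Rev. B **93**, 155135 (2016).

[7] E. H. Lieb, R. Seiringer and J. Yngvason, Phys. Rev. A **79**, 063626 (2009).

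[8] OpenAI, *An atomic certificate for triangular-lattice universal optimality*, preprint, github.com/openai/math (2026).

[9] G. Di Fratta and V. V. Slastikov, arXiv:2611.17543 and arXiv:2612.25476.

[10] Q. Cheng, *The Abrikosov ratio in the lowest Landau level: sharp values, rigidity, and stability*, arXiv:2612.12459.

[11] S. M. Girvin, A. H. MacDonald and P. M. Platzman, Phys. Rev. B **33**, 2481 (1986).

[12] F. D. M. Haldane, Phys. Rev. Lett. **55**, 2095 (1985).

[13] F. D. M. Haldane, arXiv:1112.0990.

[14] E. Arthurs and J. L. Kelly, Bell Syst. Tech. J. **44**, 725 (1965).

[15] H. L. Cycon, R. G. Froese, W. Kirsch and B. Simon, *Schrödinger Operators* (Springer, Berlin, 1987), Sec. 3.1.
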